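\documentclass[a4paper,10pt]{article}
\usepackage{geometry,amsthm,amssymb,amsmath,enumerate}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{lemma}{Lemma}[section]
\newcommand{\cL}{\mathcal{L}}
\newcommand{\bK}{\overset{\leftrightarrow}{K}}

\title{Subdivisions and linkages in highly connected digraphs,\\ up to switching}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Aboulker, Cohen, Havet, Lochet, Moura and Thomass\'e asked whether large strong connectivity forces a subdivision of any given digraph. We prove that it does, even with prescribed branch vertices, if the host digraph may first be switched along disjoint directed cycles. Switching corresponds to changing the perfect matching of the associated bipartite graph. In that language, we show that every sufficiently extendable bipartite graph is $k$-linked by paths whose removal leaves a perfect matching, and hence has $K_{t,t}$ as a matching minor.

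The main step involves no switching. It shows in particular that every highly connected digraph with a Hamiltonian dipath has a large complete butterfly minor.
\end{abstract}

\section{Introduction}
Two basic theorems describe what high connectivity forces in an undirected graph. Such a graph contains a subdivision of any fixed graph, by a result of Mader~\cite{mader}. It is also \emph{$k$-linked}, meaning that any $k$ pairs of distinct vertices can be joined by disjoint paths~\cite{jung,LM}. Together these allow one to embed a subdivision with prescribed branch vertices.

Much less is known for digraphs. Let $\bK_t$ denote the digraph on $t$ vertices with all possible arcs. Thomassen~\cite{thom85} found digraphs of arbitrarily large minimum out-degree without even directed cycles, and these contain no subdivision of $\bK_3$. Gishboliner, Steiner and Szab\'o~\cite{GSS} showed that large arc-connectivity does not force a subdivision of $\bK_4$. This leaves vertex-connectivity.

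\begin{problem}[\cite{aboulker}, Problem 16]\label{prob:main}
Is there, for every digraph $F$, an integer $K$ such that every strongly $K$-connected digraph contains a subdivision of $F$?
\end{problem}

The answer is positive for tournament hosts~\cite{GPS}. For general hosts, the directed grid theorem~\cite{KK} handles certain planar digraphs $F$. A central difficulty, pointed out in~\cite{GSS}, is another construction of Thomassen~\cite{thom91}: no amount of strong connectivity makes a digraph $2$-linked.

We show that this difficulty disappears, and that the undirected theory holds in full, once a standard operation from matching theory is allowed. Let $\mathcal C$ be a family of disjoint directed cycles in a digraph $D$. To \emph{switch} $D$ along $\mathcal C$, reverse these cycles, and move the head of every other arc that ends on one of them to the vertex which preceded it on that cycle. Switching preserves strong connectivity (see Theorem~\ref{thm:ext}). Our main result is the following.

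\begin{theorem}\label{thm:subdiv}
For every digraph $F$ there is an integer $K$ with the following property. Let $D$ be a strongly $K$-connected digraph and let $\varphi:V(F)\to V(D)$ be injective. Then $D$ can be switched along cycles avoiding $\varphi(V(F))$ so that the resulting digraph contains a subdivision of $F$ with branch vertex $\varphi(x)$ for every $x\in V(F)$.
\end{theorem}

By~\cite{thom91}, Theorem~\ref{thm:subdiv} is false without switching, already when $F$ consists of two disjoint arcs.

To explain where switching comes from, let $G$ be a bipartite graph with classes $V^+,V^-$ and a perfect matching $M$. The digraph $D(G,M)$ has vertex set $M$, and an arc $(e,f)$ for $e\ne f$ whenever the end of $e$ in $V^+$ is adjacent to the end of $f$ in $V^-$. Every digraph arises in this way. Any other perfect matching $M'$ differs from $M$ by disjoint alternating cycles, which are directed cycles of $D(G,M)$, and switching along them gives $D(G,M')$.

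A connected graph with a perfect matching and at least $2k+2$ vertices is \emph{$k$-extendable} if every matching of size $k$ extends to a perfect matching. For bipartite $G$, this is the same as strong $k$-connectivity of $D(G,M)$. A subgraph is \emph{conformal} if deleting its vertices leaves a graph with a perfect matching. We derive Theorem~\ref{thm:subdiv} from a linkage theorem.

\begin{theorem}\label{thm:link}
For every $k\ge1$ there is an integer $K$ with the following property. Let $G$ be a $K$-extendable bipartite graph, and let $a_1,\dots,a_k\in V^+$ and $b_1,\dots,b_k\in V^-$ be distinct. Then $G$ contains disjoint paths $P_1,\dots,P_k$, with $P_i$ joining $a_i$ to $b_i$, whose union is conformal.
\end{theorem}

Conversely, if such paths always exist, then deleting any $k$ vertices from each class leaves a perfect matching. So extendability is the right hypothesis. The case of two paths was analysed by Giannopoulou and Wiederrecht~\cite{GW2}.

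A \emph{matching minor} is obtained from a conformal subgraph by repeatedly contracting both edges at a vertex of degree two. Taking $F=\bK_t$ in Theorem~\ref{thm:subdiv} gives an analogue of Mader's theorem for this relation.

\begin{corollary}\label{cor:minor}
For every $t$, every sufficiently extendable bipartite graph has a conformal subgraph obtained from $K_{t,t}$ by replacing edges with paths of odd length. In particular, it has $K_{t,t}$ as a matching minor.
\end{corollary}

The case $t=3$ is classical. The digraph $D(G,M)$ is \emph{even} (all its subdivisions contain an even directed cycle) exactly when $K_{3,3}$ is a matching minor of $G$; see~\cite{little,ST,RST}. Thomassen~\cite{thom92} proved that strongly $3$-connected digraphs are even. Corollary~\ref{cor:minor} extends this, qualitatively, to all $t$. The same equivalence, applied to the digraphs of~\cite{thom85}, shows that minimum out-degree cannot replace connectivity in Theorem~\ref{thm:subdiv}. For general $t$, the closest earlier results we know are the grid and flat wall theorems for matching minors; see~\cite{GKW,GWflat}. Note that a $K$-extendable graph may have only polynomially many perfect matchings, as happens when $D(G,M)$ is the biorientation of $K_{K,n}$. Our results are therefore not a matter of counting matchings.

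The main step in the proofs is a statement about digraphs in which no switching occurs.

\begin{theorem}\label{thm:dense}
For all $t\ge2$ and $p\ge1$ there is an integer $K$ with the following property. Let $D$ be a strongly $K$-connected digraph, and let $Z$ be a non-empty set of vertices which is covered by at most $p$ disjoint dipaths and spans at least $K|Z|$ arcs. Then $\bK_t$ is a butterfly minor of $D$.
\end{theorem}

Taking $Z=V(D)$, the theorem applies to every highly connected digraph with a Hamiltonian dipath. By the Gallai--Milgram theorem~\cite{GM}, it also applies to highly connected digraphs of bounded independence number. A butterfly minor $\bK_t$ contains a subdivision of every $t$-vertex digraph $F$ whose in- and out-degrees are at most $2$ and whose total degrees are at most $3$. So for these hosts and these $F$, Problem~\ref{prob:main} has a positive answer as posed. We stress that we do not settle Problem~\ref{prob:main} itself for arbitrary hosts.

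Theorem~\ref{thm:dense} is proved in Section~\ref{sec:dense}, and Theorems~\ref{thm:subdiv} and~\ref{thm:link} in Section~\ref{sec:link}. Several ideas come from earlier work. Dvo\v r\'ak, Martins, Thomass\'e and Trotignon~\cite{DMTT} combined path rotations with the Marcus--Tardos theorem to find minors along a cycle of an undirected graph. Linkages that are minimal with respect to another subdigraph are a tool from~\cite{RRST,KK}. Lemma~\ref{lem:root} is a one-sided directed counterpart of a lemma of Robertson and Seymour on linking to a clique minor~\cite{RS}.

\paragraph*{Notation.}
Digraphs are finite and have no loops or parallel arcs, but may have digons. ``Disjoint'' means vertex-disjoint, and a dipath may consist of a single vertex. A \emph{linkage of order $m$ from $X$ to $Y$} is a family of $m$ disjoint dipaths whose first vertices form the set $X$ and whose last vertices form the set $Y$. We identify a linkage with the union of its dipaths.

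A \emph{model of order $n$} is a digraph $H$ consisting of disjoint \emph{branch sets} $I_1\cup O_1,\dots,I_n\cup O_n$ and, for all $i\neq j$, one arc from $O_i$ to $I_j$. Here $I_i$ is an in-arborescence, $O_i$ is an out-arborescence, and they share only their common root $c_i$, called a \emph{centre}. A digraph containing a model of order $n$ has $\bK_n$ as a butterfly minor. We write $P_{ij}$ for the dipath from $c_i$ to $c_j$ inside $O_i\cup I_j$ that uses the arc from $O_i$ to $I_j$. For a set $J$ of at least two indices, $H[J]$ denotes the union of the dipaths $P_{ij}$ with $i,j\in J$. It is strongly connected and is a model of order $|J|$.

\paragraph*{Preliminaries.}
By Menger's theorem, a strongly $m$-connected digraph has a linkage from any $m$-set of vertices to any other. We also use the following consequence of Menger's theorem.

\begin{observation}\label{obs:half}
Suppose that we are given $2r$ directed walks, and that every vertex lies on at most two of them. Then their union contains $r$ disjoint dipaths, each from the first vertex of a walk to the last vertex of a walk.
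\end{observation}

We need two further known results.

\begin{theorem}[see \cite{RST,ZL}]\label{thm:ext}
Let $k\ge 1$, and let $G$ be a bipartite graph with a perfect matching $M$. Then $G$ is $k$-extendable if and only if $D(G,M)$ is strongly $k$-connected.
\end{theorem}

\begin{theorem}[Marcus and Tardos \cite{MT}]\label{thm:MT}
For every $N$ there is a constant $c(N)$ such that the following holds. In every $n\times n$ zero-one matrix with at least $c(N)n$ ones, the rows and the columns can each be partitioned into $N$ intervals so that all $N^2$ resulting submatrices are non-zero.
\end{theorem}

\section{Complete minors from dense dipaths}\label{sec:dense}
In this section we prove Theorem~\ref{thm:dense}. An \emph{$N$-crossbar} consists of two disjoint dipaths $U_A$ and $U_B$, each divided into $N$ consecutive disjoint subpaths called \emph{pieces}, such that every piece of $U_B$ sends an arc to every piece of $U_A$. It suffices to prove the following.

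\begin{theorem}\label{thm:crossbar}
For every $t\ge2$ there are $N$ and $m$ such that every strongly $m$-connected digraph with an $N$-crossbar contains a model of order $t$.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:dense} from Theorem~\ref{thm:crossbar}]
Put $N'=p(N+1)$ and take $K\ge\max\{m,c(2N')\}$. Order $Z$ by listing the dipaths one after another, and apply Theorem~\ref{thm:MT} to the adjacency matrix of $D[Z]$. Either the first $N'$ row intervals all precede the last $N'$ column intervals, or the first $N'$ column intervals all precede the last $N'$ row intervals. Keep these $2N'$ intervals.

At most $p-1$ intervals of each kind meet more than one dipath. Hence $N$ of the row intervals lie on a common dipath, and so do $N$ of the column intervals. The shortest subpaths $U_B$ and $U_A$ containing these two families are disjoint. Dividing each into pieces that contain one interval each gives an $N$-crossbar.
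\end{proof}

If there were $t$ disjoint dipaths from pieces of $U_A$ to pieces of $U_B$ that otherwise avoided these pieces, we would have a model at once. Connectivity provides many disjoint dipaths from $U_A$ to $U_B$, but they may run through all the pieces in an arbitrary order. We first show that they can be chosen so that these intersections are ordered by a time function. We then show that we can either avoid the intersections or use them to build the branch sets.

\subsection{Clocks}

\begin{lemma}\label{lem:potential}
Let $H$ be a digraph and let $\cL$ be a linkage from $X$ to $Y$. Suppose that every linkage from $X$ to $Y$ in $H\cup\cL$ uses all arcs of $\cL$ that are not in $H$. Then there is a function $\tau:V(H\cup\cL)\to\mathbb Z$ with the following properties.
\begin{enumerate}[(a)]
\item $\tau$ is non-decreasing along every arc of $\cL$, and strictly increasing along those that are not in $H$.
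\item For $\theta\in\mathbb Z$, let $S_\theta$ consist of the last vertex with $\tau\le\theta$ on each dipath of $\cL$ that has one. Then every arc $(u,v)$ of $H\cup\cL$ with $\tau(u)\le\theta<\tau(v)$ has $u\in S_\theta$.
\end{enumerate}
\end{lemma}
\begin{proof}
Form a network by replacing each vertex $v$ of $H\cup\cL$ with an arc $(v',v'')$, and each arc $(u,v)$ with $(u'',v')$. All capacities are $1$. The arcs coming from $A(\cL)\setminus A(H)$ have cost $1$, and all others have cost $0$. Put a unit supply at $x'$ for $x\in X$ and a unit demand at $y''$ for $y\in Y$. Every integral feasible flow contains a linkage from $X$ to $Y$, so the flow given by $\cL$ has minimum cost.

By the optimality conditions for minimum-cost flows, there is an integer potential $q$ whose increase along an arc is at least the cost if the arc is used, and at most the cost if it is unused. Set $\tau(v)=q(v')$. Then (a) is immediate, and so is (b) for arcs of $\cL$.

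Let $(u,v)\notin A(\cL)$ be an arc with $\tau(u)\le\theta<\tau(v)$. It has cost $0$ and is unused, so $q(u'')\ge q(v')>\theta\ge q(u')$. Therefore $(u',u'')$ is used, that is, $u$ lies on $\cL$. Its successor on $\cL$, if there is one, has $\tau\ge q(u'')>\theta$. Thus $u\in S_\theta$.
\end{proof}

Let $U$ be a union of dipaths and let $\cL$ be a linkage. A \emph{clock} is a function $\tau:V(U\cup\cL)\to\mathbb Z$ that is strictly increasing along each dipath of $\cL$. The \emph{span} of a subpath $W$ of $U$ is the interval $[\min_W\tau,\max_W\tau]$. Subpaths with pairwise disjoint spans are called \emph{separated}, and they are naturally ordered from earliest to latest.

\begin{lemma}\label{lem:clock}
Let $U$ be a union of at most two disjoint dipaths, and let $\cL_0$ be a linkage of order $m$ from $X$ to $Y$. Then $U\cup\cL_0$ contains a linkage $\cL$ from $X$ to $Y$ with a clock such that, for every $f$, any $9mf$ disjoint subpaths of $U$ that meet $\cL$ include $f$ separated ones.
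\end{lemma}
\begin{proof}
Choose $\cL$ with as few arcs outside $U$ as possible. Any linkage from $X$ to $Y$ in $U\cup\cL$ uses all these arcs. It must then equal $\cL$, as we see by following each dipath of $\cL$ from its start: the next arc is either outside $U$, or is the only arc of $U\cup\cL$ leaving the current vertex. So Lemma~\ref{lem:potential} applies with $H=U-A(\cL)$ and gives a clock $\tau$.

By (b), for each $\theta$ at most $m$ arcs of $U$ go from $\{\tau\le\theta\}$ to $\{\tau>\theta\}$. Hence at most $m+2$ go in the opposite direction. Consider disjoint subpaths of $U$ that meet $\cL$ and whose spans contain $\theta$. At most $m$ of them have span $\{\theta\}$. Each of the others contains an arc crossing one of the thresholds $\theta-1$ and $\theta$. There are thus at most $m+2(2m+2)\le9m$ in total. Since interval graphs are perfect, any family as in the statement splits into $9m$ separated subfamilies.
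\end{proof}

\subsection{Windows}
Let $U$ be a dipath divided into pieces. A set of vertices of $U$ is \emph{$g$-spread} if they lie in pieces whose positions along $U$ pairwise differ by at least $g$. A \emph{window} for a linkage $\cL$ is a subpath $W$ of $U$ containing a designated piece, its \emph{core}, such that every dipath of $\cL$ meets $W$ both before and after the core.

Every statement below has a \emph{mirror image}, obtained by reversing all arcs, negating the clock, and exchanging $U_A$ with $U_B$. The notion of a window is unchanged by this.

\begin{lemma}\label{lem:dichotomy}
For all $r\ge2$ and $f\ge1$ there is $g=g(r,f)$ with the following property. Let $U$ be a dipath divided into pieces, and let $\cL$ be a linkage of order $9r^3$ whose last vertices form a $g$-spread subset of $U$. Then one of the following holds.
\begin{enumerate}[(i)]
\item Some $r$ dipaths of $\cL$ form a linkage with $f$ disjoint windows.
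\item There are $r$ pieces and a linkage in $U\cup\cL$, from $r$ of the first vertices of $\cL$ to the first vertices of these pieces, which meets these pieces only in its last vertices.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $h=3f\binom{9r^3}{r}$ and $g=3h^2$, and suppose that (i) fails. Then:
\begin{quote}
$(*)$ there are no $h$ disjoint subpaths of $U$, each a union of pieces and each meeting at least $r$ dipaths of $\cL$.
\end{quote}
Indeed, otherwise $3f$ of them would meet the same $r$ dipaths. Grouping these into consecutive triples would give $f$ disjoint windows.

Group the pieces into consecutive \emph{blocks} of $h$ pieces each, adding any remainder to the last block. For $L\in\cL$, let $e(L)$ be the index of the block containing the last vertex of $L$. These indices pairwise differ by at least $h$. Let $\ell(L)$ be the least index greater than $e(L)$ of a block that $L$ does not meet, or $\infty$ if there is none.

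No $r+1$ dipaths have the same value of $\ell$. Otherwise, let $e$ be the largest of their values $e(L)$. The other $r$ dipaths would all meet the blocks $e-h+1,\dots,e$, contrary to $(*)$. So $\ell$ takes at least $9r^2-1\ge8r^2$ finite values, and we can select $4r^2$ dipaths whose values of $\ell$ are finite, distinct and of the same parity.

By $(*)$, for each selected $L$ the block $\ell(L)$ contains a piece $Q_L$ that meets fewer than $r$ dipaths of $\cL$. Call two selected dipaths $L,L'$ adjacent if $L'$ meets $Q_L$ or $L$ meets $Q_{L'}$. This graph is $(2r-2)$-degenerate, so it has an independent set $\cL'$ of size $2r$. As $L$ avoids $Q_L$, the whole of $\cL'$ avoids all the pieces $Q_L$ with $L\in\cL'$.

For $L\in\cL'$, walk along $L$ until it meets the block $\ell(L)-1$, and then along $U$ to the first vertex of $Q_L$. By the parity condition, the parts of these walks along $U$ lie in disjoint pairs of blocks. Hence every vertex is on at most two walks, and the walks meet the pieces $Q_L$ only in their last vertices. Observation~\ref{obs:half} now gives (ii).
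\end{proof}

The next lemma turns windows into out-arborescences.

\begin{lemma}\label{lem:capture}
Let $\cL=\{L_1,\dots,L_s\}$ be a linkage with a clock and with separated windows $W_1,\dots,W_s$. Let $\Gamma$ be a finite set, and for every $j\le s$ and $\gamma\in\Gamma$ let $w(j,\gamma)$ be a vertex of the core of $W_j$. Then there are a set $\Gamma'\subseteq\Gamma$ with $|\Gamma'|\ge|\Gamma|/s!$ and disjoint out-arborescences $O_1,\dots,O_s$ in $\cL\cup W_1\cup\dots\cup W_s$ such that their roots are the first vertices of $\cL$, in some order, and $w(j,\gamma)\in O_j$ for all $j\le s$ and $\gamma\in\Gamma'$.
\end{lemma}
\begin{proof}
Number the windows from earliest to latest. For each $\gamma$ define a permutation $\pi$ of $\{1,\dots,s\}$ as follows. Given $\pi(1),\dots,\pi(j-1)$, go backwards along $W_j$ from $w(j,\gamma)$ until reaching a vertex of some $L_i$ with $i\notin\{\pi(1),\dots,\pi(j-1)\}$. This happens because $W_j$ is a window. Set $\pi(j)=i$, and let $R(j,\gamma)$ be the subpath of $W_j$ just traversed. At least $|\Gamma|/s!$ elements $\gamma$ give the same permutation $\pi$, and we let them form $\Gamma'$.

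Let $O'_j$ be the union of the dipaths $R(j,\gamma)$, $\gamma\in\Gamma'$, and the initial part of $L_{\pi(j)}$ on which $\tau\le\max_{W_j}\tau$. All its vertices are reachable within it from the first vertex of $L_{\pi(j)}$. The dipath $R(j,\gamma)$ avoids $L_{\pi(i)}$ for $i>j$ by construction. It avoids $O'_i$ for $i<j$, because all vertices of $O'_i$ are earlier than $W_j$. So the digraphs $O'_j$ are disjoint, and we take a spanning out-arborescence of each.
\end{proof}

For the rest of this section fix $t\ge2$, and put $T=t\cdot t!$.

\begin{lemma}\label{lem:finish}
Let $\cL=\{L_1,\dots,L_T\}$ be a linkage with a clock and with $2t$ separated windows. Let $I_1,\dots,I_T$ be disjoint in-arborescences such that $I_i$ is rooted at the first vertex of $L_i$ and has no other vertex in $\cL$ or in the windows. If the core of every window sends an arc to every $I_i$, then there is a model of order $t$.
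\end{lemma}
\begin{proof}
Number the windows $W_1,\dots,W_{2t}$ from earliest to latest, and put $\theta=\max_{W_t}\tau$. For $i\le t$, let $z_i$ be the first vertex of $L_i$ with $\tau>\theta$. Apply Lemma~\ref{lem:capture} to the parts of $L_1,\dots,L_t$ starting at $z_1,\dots,z_t$ and to the windows $W_{t+1},\dots,W_{2t}$. Take $\Gamma=\{1,\dots,T\}$, and let the vertex chosen for a window and an index $i$ be the tail of an arc from its core to $I_i$. We obtain a set $\Gamma'$ of $t$ indices and disjoint out-arborescences rooted at $z_1,\dots,z_t$. All their vertices have $\tau>\theta$, and each of them sends an arc to every $I_i$ with $i\in\Gamma'$.

Let $Q$ be the union of $W_1,\dots,W_t$, the parts of $L_1,\dots,L_T$ with $\tau\le\theta$, and the arcs of $\cL$ entering $z_1,\dots,z_t$. A set of fewer than $t$ vertices misses some $L_i$ with $i\in\Gamma'$, some $L_{i'}$ with $i'\le t$, and some $W_j$ with $j\le t$. We can then go from the root of $I_i$ along $L_i$ to a vertex of $W_j$ before its core, along $W_j$ to a vertex of $L_{i'}$ after its core, and along $L_{i'}$ to $z_{i'}$. By Menger's theorem, $Q$ therefore contains a linkage from the roots of the $I_i$, $i\in\Gamma'$, to $\{z_1,\dots,z_t\}$.

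This linkage meets these in-arborescences only in its first vertices, and the out-arborescences only in its last vertices. Adding its dipaths to the in-arborescences gives a model with centres $z_1,\dots,z_t$.
\end{proof}

\subsection{Putting It All Together}
We first treat the case in which one side of the crossbar has already been cleared of intersections. Put $m_1=9T^3$ and $g_1=g(T,18m_1t)$.

\begin{lemma}\label{lem:onesided}
Let $(U_A,U_B)$ be a crossbar. Suppose that there are $m_1$ pieces of $U_A$ and a linkage from their last vertices to a $g_1$-spread subset of $U_B$ which meets these pieces only in its first vertices. Then there is a model of order $t$.
\end{lemma}
\begin{proof}
Apply Lemma~\ref{lem:clock} with $U=U_B$ to obtain a linkage $\cL$ and a clock. As $U_B$ is disjoint from $U_A$, the digraph $U_B\cup\cL$ meets the given pieces only in the first vertices of $\cL$. Now apply Lemma~\ref{lem:dichotomy} to $\cL$ and $U_B$, with $r=T$ and $f=18m_1t$.

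In case (i), some $T$ dipaths of $\cL$ have $2t$ separated windows. Lemma~\ref{lem:finish} applies, with the corresponding pieces of $U_A$ as the in-arborescences.

In case (ii), we have $T$ disjoint dipaths, each consisting of a piece of $U_A$, a connecting dipath and a piece of $U_B$. They are the branch sets of a model of order $T\ge t$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:crossbar}]
Set
\[
m_2=9m_1^3,\qquad m=9m_2^3,\qquad f_A=9m(T+m_2g_1),\qquad f_B=9m(2t\cdot T!+1),
\]
and let $g=\max\{g_1,\,g(m_2,f_A),\,g(m_1,f_B)\}$ and $N=mg$. Choose $g$-spread sets $X\subseteq V(U_A)$ and $Y\subseteq V(U_B)$ of size $m$. By connectivity there is a linkage from $X$ to $Y$. Apply Lemma~\ref{lem:clock} with $U=U_A\cup U_B$ to obtain a linkage $\cL$ from $X$ to $Y$ and a clock $\tau$.

\paragraph{Step 1: the side $U_A$.}
Apply the mirror image of Lemma~\ref{lem:dichotomy} to $\cL$ and $U_A$, with $r=m_2$ and $f=f_A$. In case (ii) we keep $m_1$ of the dipaths and finish by Lemma~\ref{lem:onesided}. So we may assume that some $\cL'\subseteq\cL$ of order $m_2$ has $f_A$ disjoint windows on $U_A$. Among them, $T+m_2g_1$ are separated. Let $W_1,\dots,W_T$ be the earliest $T$ of these, and let $\theta$ be the largest value of $\tau$ on $W_1\cup\dots\cup W_T$.

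List the other $m_2g_1$ windows in their order along $U_A$ and select every $g_1$-th. Assign the selected windows bijectively to the dipaths of $\cL'$, and shorten each dipath so that it starts in its assigned window. The resulting linkage $\cL''$ starts in a $g_1$-spread subset of $U_A$, ends in a subset of $Y$, and has $\tau>\theta$ on all its vertices.

\paragraph{Step 2: the side $U_B$.}
Apply Lemma~\ref{lem:dichotomy} to $\cL''$ and $U_B$, with $r=m_1$ and $f=f_B$. In case (ii) we finish by the mirror image of Lemma~\ref{lem:onesided}. So we may assume that some $T\le m_1$ dipaths of $\cL''$ have $f_B$ disjoint windows on $U_B$. Among them, $2t\cdot T!+1$ are separated. Each contains a vertex with $\tau>\theta$, and at most one has $\theta$ in its span. Hence there is a set $\Gamma$ of $2t\cdot T!$ separated windows on $U_B$ lying entirely in $\{\tau>\theta\}$.

\paragraph{Step 3: building the model.}
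Let $L_1,\dots,L_T$ be the dipaths of $\cL'$ that contain these $T$ dipaths of $\cL''$, and let $y_i$ be the last vertex of $L_i$ with $\tau\le\theta$. Then $W_1,\dots,W_T$ are windows for the initial parts ending at $y_1,\dots,y_T$. Apply the mirror image of Lemma~\ref{lem:capture} to them, with $w(j,\gamma)$ the head of an arc from the core of $\gamma\in\Gamma$ to the core of $W_j$.

We obtain $2t$ windows from $\Gamma$ and disjoint in-arborescences rooted at $y_1,\dots,y_T$, such that the core of each of these windows sends an arc to each in-arborescence. The in-arborescences lie in $\{\tau\le\theta\}$. The $2t$ windows, and all vertices of $L_i$ after $y_i$, lie in $\{\tau>\theta\}$. Thus Lemma~\ref{lem:finish} applies to the final parts of $L_1,\dots,L_T$ starting at $y_1,\dots,y_T$, and gives a model of order $t$.
\end{proof}

\section{Linkages and subdivisions}\label{sec:link}
We now prove Theorems~\ref{thm:link} and~\ref{thm:subdiv}. For a vertex $v$ of $D(G,M)$, we write $v^+\in V^+$ and $v^-\in V^-$ for the two ends of the corresponding edge of $M$. Thus $(u,v)$ is an arc exactly when $u\ne v$ and $u^+v^-\in E(G)$.

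The freedom to change the matching is used twice. It first produces a dipath to which Theorem~\ref{thm:dense} applies. It then allows us to combine a linkage into the resulting model with a linkage out of it, however the two intersect.

\subsection{Finding a Dense Dipath}
The first use is the rotation argument of P\'osa~\cite{posa}. It works here because rotations do not change the vertex set of a path, and so preserve conformality.

\begin{lemma}\label{lem:posa}
Let $G$ be a bipartite graph with a perfect matching and with minimum degree greater than $d$. Then $G$ has a perfect matching $M$ such that some dipath of $D(G,M)$ covers a non-empty set $Z$ spanning at least $d|Z|/2$ arcs.
\end{lemma}
\begin{proof}
Let $P$ be a longest conformal path. It has an even number of vertices, so exactly one of its ends, say $u$, lies in $V^-$. Let $M$ consist of the perfect matching of $P$ and a perfect matching of $G-V(P)$. Read from $u$, the edges of $M$ on $P$ form a dipath of $D(G,M)$.

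Suppose that $Q$ is a path from $u$ to $x$ with $V(Q)=V(P)$. All neighbours of $x$ lie on $P$, since otherwise we could extend $Q$ by an outside neighbour and its partner in $M$. If $xy\in E(G)\setminus E(Q)$, then adding $xy$ and deleting the edge from $y$ to its successor gives another such path, called a \emph{rotation} of $Q$. Let $R\subseteq V^+$ be the set of last vertices of all paths obtained from $P$ by zero or more rotations.

We claim that every $y\in N(R)$ is a neighbour on $P$ of a vertex of $R$. Suppose not. Every edge deleted in a rotation has an end in $R$, so $y$ has the same neighbours on all these paths as it has on $P$. Take one of these paths whose last vertex is adjacent to $y$. The successor of $y$ on it is either that last vertex or the last vertex of a rotation. In both cases it lies in $R$, a contradiction.

Hence $|N(R)|\le2|R|$. Let $Z$ be the set of edges of $M$ that meet $N(R)$. They lie on $P$, and $|Z|\le 2|R|$. The $|R|$ edges of $M$ that meet $R$ belong to $Z$, and each has at least $d$ out-neighbours in $Z$.
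\end{proof}

\subsection{Linking to a Model}

\begin{lemma}\label{lem:root}
Let $D$ be a strongly $3k$-connected digraph containing a model $H$ of order $n\ge10k$, and let $X$ be a set of $k$ vertices outside $H$. Then there are a set $J$ of at least $n-8k$ indices and a linkage starting in $X$, of order $k$, which meets $H[J]$ only in its last vertices. Moreover, these last vertices lie in $k$ distinct in-arborescences of $H[J]$.
\end{lemma}
\begin{proof}
Choose two out-neighbours outside $X$ for each $x\in X$, all distinct, and let $X'$ be the set of these $2k$ vertices. The digraph $D-X$ contains a linkage from $X'$ to a set of $2k$ centres. Among all such linkages, choose $\cL$ with as few arcs outside $H$ as possible. By shortening its dipaths, we may assume that each contains no centre other than its last vertex. Let $\tau$ and $S_\theta$ be given by Lemma~\ref{lem:potential}.

For each $\theta$, let $J_\theta$ be the set of indices of branch sets avoiding $S_\theta$, so that $|J_\theta|\ge n-2k$. The digraph $H[J_\theta]$ is strongly connected and has no arc from $\{\tau\le\theta\}$ to $\{\tau>\theta\}$. It therefore lies in one of these two sets. Let $\theta$ be least such that it lies in the former. Then $\tau=\theta$ on all of $H[J_{\theta-1}\cap J_\theta]$.

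On each dipath of $\cL$, the vertices with $\tau=\theta$ form a possibly empty dipath of $H$, with no centre except perhaps at its end. Such a dipath meets at most two branch sets, because after entering some $I_j$ it can only proceed towards $c_j$. Remove the indices of these at most $4k$ branch sets from $J_{\theta-1}\cap J_\theta$, and call the remaining set $J$. Then $|J|\ge n-8k\ge2k$, and $\cL$ avoids $H[J]$.

The last vertices of $\cL$ are centres $c_i$ with $i\notin J$. Assign distinct indices $j(i)\in J$ to them, and continue from $c_i$ along $P_{i\,j(i)}$ up to its first vertex in $H[J]$, which lies in $I_{j(i)}$. These continuations are disjoint. Prefixing the arcs from $X$ to $X'$, we get $2k$ walks from $X$ that meet $H[J]$ only in their last vertices, and every vertex lies on at most two of them. Observation~\ref{obs:half} completes the proof.
\end{proof}

\subsection{Uncrossing the Two Linkages}

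\begin{proof}[Proof of Theorem~\ref{thm:link}]
Let $K_0$ be given by Theorem~\ref{thm:dense} for $t=20k$ and $p=1$, and put $K=\max\{2K_0,3k\}$. By Theorem~\ref{thm:ext}, $D(G,M)$ is strongly $K$-connected for every perfect matching $M$. In particular, $G$ has minimum degree greater than $K$. By Lemma~\ref{lem:posa} and the proof of Theorem~\ref{thm:dense}, we can choose $M$ so that $D=D(G,M)$ contains a model of order $20k$. Let
\[
X=\{v: v^-\in\{b_1,\dots,b_k\}\},\qquad Y=\{v: v^+\in\{a_1,\dots,a_k\}\}.
\]

\paragraph{Claim 1.} $D$ contains a model $H$ of order $n\ge2k$ avoiding $X\cup Y$, a linkage $\cL_X$ from $X$, and a linkage $\cL_Y$ to $Y$, with the following properties. The linkage $\cL_X$ meets $H$ only in its last vertices, which lie in $k$ distinct in-arborescences. The linkage $\cL_Y$ meets $H$ only in its first vertices, which lie in $k$ distinct out-arborescences.

\begin{proof}
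Discard the at most $2k$ branch sets that meet $X\cup Y$. Applying Lemma~\ref{lem:root} to $X$ gives a model $H_1$ of order at least $10k$ and a linkage from $X$. Applying its mirror image to $H_1$ and $Y$ gives $H=H_1[J]$, with $|J|\ge2k$, and the linkage $\cL_Y$.

The linkage from $X$ ends in $k$ distinct in-arborescences $I_i$ of $H_1$. Choose distinct indices $j(i)\in J$ for them, with $j(i)=i$ whenever $i\in J$. Extend the dipath ending in $I_i$ towards $c_i$ and then, if $i\notin J$, along $P_{i\,j(i)}$, stopping at the first vertex of $H$. The extensions lie in $H_1$ and are disjoint, so we obtain $\cL_X$.
\end{proof}

The linkages $\cL_X$ and $\cL_Y$ may intersect each other arbitrarily. We now pass to the bipartite graph.

For each in-arborescence $I_j$ of $H$, let $T_j^-$ be the tree in $G$ formed by the vertex $c_j^-$, the edges $v^-v^+$ for $v\in V(I_j)\setminus\{c_j\}$, and the edges $u^+v^-$ for $(u,v)\in A(I_j)$. Call its vertices in $V^+$ \emph{inner}. They all have degree two in the tree. Define $T_j^+$ from $O_j$ symmetrically, with inner vertices in $V^-$. These $2n$ trees partition $\{v^+,v^-:v\in V(H)\}$.

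Obtain $G'$ from $G$ by deleting all non-tree edges at inner vertices, and then contracting $T_j^-$ to a vertex $x_j\in V^-$ and $T_j^+$ to a vertex $y_j\in V^+$. The set $Q=\{x_1,\dots,x_n,y_1,\dots,y_n\}$ spans a copy of $K_{n,n}$, formed by the edges $c_j^+c_j^-$ and by the arcs between branch sets.

\paragraph{Claim 2.} It suffices to find the required paths in $G'$.

\begin{proof}
Let $w,w'$ be non-inner vertices of one of the trees, possibly equal. Deleting the path from $w$ to $w'$ leaves a forest with a perfect matching: direct its edges away from that path, and match each inner vertex to its unique child.

Now take disjoint paths in $G'$ joining $a_i$ to $b_i$ for each $i$, and a perfect matching of the rest of $G'$. Each contracted vertex is incident with two path edges or with one matching edge. These edges attach to its tree at non-inner vertices $w,w'$, where $w=w'$ in the second case. In the first case, insert the tree path from $w$ to $w'$ into the path. In both cases, match the rest of the tree as above.
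\end{proof}

Let $M_0$ be the perfect matching of $G'-Q$ given by $M$. A dipath $u_0,\dots,u_s$ of $\cL_X$ ending in $I_j$ gives the $M_0$-alternating path
\[
u_0^-,\,u_0^+,\,u_1^-,\,u_1^+,\,\dots,\,u_{s-1}^+,\,x_j
\]
in $G'$. Exchanging edges along these $k$ disjoint paths turns $M_0$ into a matching $M_1$. It covers exactly $k$ of the vertices $x_j$ and all vertices of $G'-Q$ other than $b_1,\dots,b_k$. In the same way, $\cL_Y$ gives a matching $M_2$ covering exactly $k$ of the vertices $y_j$ and all vertices of $G'-Q$ other than $a_1,\dots,a_k$.

The union of $M_1$ and $M_2$ consists of paths and even cycles, where a common edge counts as a cycle of length two. The ends of the paths are the $2k$ terminals $a_i,b_i$ and the $2k$ covered vertices of $Q$. The path starting at $a_i$ begins with an edge of $M_1$. So it enters vertices of $V^-$ along $M_1$, and vertices of $V^+$ along $M_2$. It therefore reaches no $b_j$, since $b_j$ is not covered by $M_1$, and no other $a_j$, since $a_j$ is not covered by $M_2$. Hence it ends in $Q$. By symmetry, so does the path starting at $b_i$.

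We thus have $2k$ disjoint paths from the terminals to $Q$, meeting $Q$ only in their ends. The other vertices of $G'-Q$ are covered by the even cycles, so they have a perfect matching.

For each $i$, join the ends in $Q$ of the paths from $a_i$ and from $b_i$. Use an edge if these ends lie in different classes, and a new intermediate vertex of $Q$ otherwise. This is possible because each class of $Q$ has $n-k\ge k$ vertices not covered by $M_1\cup M_2$. We obtain disjoint paths $P_1,\dots,P_k$ with $P_i$ joining $a_i$ to $b_i$.

Each $P_i$ and each even cycle has equally many vertices in the two classes, and so does $G'$. The same therefore holds for the unused vertices of $Q$. They span a complete bipartite graph, and so have a perfect matching. Hence $P_1\cup\dots\cup P_k$ is conformal in $G'$, and Claim 2 completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:subdiv}]
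We may assume that $k=|A(F)|\ge1$. Let $K_1$ be the constant of Theorem~\ref{thm:link} for $k$, and put $K=K_1+|V(F)|+2k$. Write $D=D(G,M_0)$ and $S=\varphi(V(F))$. For each arc $e=(x,y)$ of $F$, choose an out-neighbour $u_e$ of $\varphi(x)$ and an in-neighbour $w_e$ of $\varphi(y)$, with all these vertices distinct and outside $S$.

The digraph $D-S$ is strongly $K_1$-connected, so $G_1=G-\{v^+,v^-:v\in S\}$ is $K_1$-extendable. By Theorem~\ref{thm:link}, $G_1$ has disjoint paths $P_e$ from $u_e^-$ to $w_e^+$ whose union is conformal. Let $M$ consist of the perfect matchings of the paths $P_e$, a perfect matching of the rest of $G_1$, and the edges $v^+v^-$ for $v\in S$.

Then $D(G,M)$ arises from $D$ by switching along cycles that avoid $S$. In it, the edges of $M$ on $P_e$ form a dipath from an out-neighbour of $\varphi(x)$ to an in-neighbour of $\varphi(y)$. These dipaths are disjoint and avoid $S$, so they give the required subdivision.
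\end{proof}

To deduce Corollary~\ref{cor:minor}, take $F=\bK_t$ in this proof. The paths $P_e$, the edges joining them to the branch vertices, and the edges $v^+v^-$ for $v\in S$ form the required conformal subgraph.

\section{Open Problems}
In Theorem~\ref{thm:subdiv} switching cannot be avoided, because the branch vertices are prescribed. It may well be avoidable when they are not, and this is Problem~\ref{prob:main}. A natural intermediate step is to remove the hypothesis on $Z$ from Theorem~\ref{thm:dense}.

\begin{problem}
Does every digraph of sufficiently large strong connectivity have $\bK_t$ as a butterfly minor?
\end{problem}

By Theorem~\ref{thm:crossbar}, a counterexample would contain no large crossbar, although by Lemma~\ref{lem:posa} it could be switched to a digraph that does.

The constants given by our proofs are very large, owing to the Marcus--Tardos theorem and to repeated use of the pigeonhole principle. In undirected graphs, connectivity linear in $k$ suffices for $k$-linkedness~\cite{BT}. Our proof of Theorem~\ref{thm:link} needs only $3k$-extendability once a model of order $20k$ is available.

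\begin{problem}
Does Theorem~\ref{thm:link} hold with $K=O(k)$?
\end{problem}

\end{document}
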